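\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb E}
\newcommand{\de}{\,\mathrm d}
\newcommand{\BEC}{\mathrm{BEC}}
\newcommand{\high}{\mathrm{high}}

\title{A short proof of the upper bound for the grand canonical free energy of the Bose gas in the Gross--Pitaevskii limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caporaletti and Deuchert proved an upper bound for the grand canonical free energy of the Bose gas in the Gross--Pitaevskii limit, at temperatures of the order of the critical one. It resolves the number fluctuations of the condensate and the Bogoliubov correction, and it allows for hard cores. We give a short proof of their theorem, which also reduces the remainder from $N^{11/18}$ to $N^{5/9}$. Our trial state is a mixture of coherent states that is multiplied by a Jastrow factor and normalized only once. The Jastrow factor then reweights the law of a classical random field, and the Cauchy--Schwarz inequality controls the effect of this reweighting.
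\end{abstract}

\tableofcontents

\section{Introduction and main result}

\subsection{Background and summary}

In the Gross--Pitaevskii (GP) limit, $N$ bosons in a unit box interact through a potential with scattering length of order $1/N$. At temperatures of order $N^{2/3}$, where Bose--Einstein condensation sets in, the free energy is of order $N^{5/3}$ and the interaction changes it by an amount of order $N$. This change was computed in the canonical ensemble by Deuchert and Seiringer \cite{DS}. For the thermodynamic limit, see \cite{Sei} (lower bound) and \cite{Yin,BBCD} (upper bounds).

The next terms are of order $N^{2/3}\log N$ and $N^{2/3}$. Boccato, Deuchert and Stocker \cite{BDS} obtained them as an upper bound for potentials in $L^3$. Caporaletti and Deuchert \cite{CD} removed the integrability assumption by using a Jastrow factor \cite{Jas}. To our knowledge, theirs is the only proof in this generality. Jastrow factors have since led to the Lee--Huang--Yang upper bound for hard spheres \cite{BBCOS} and to a second order upper bound for the free energy in two dimensions \cite{HJ}. For mean-field interactions, the Gibbs state itself has been described in \cite{DNN,DNR}.

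In \cite{CD}, the Jastrow factor is applied to products of a coherent state and an eigenfunction of a Bogoliubov Hamiltonian, and each resulting vector is normalized separately. The corrections to the numerator and the denominator of the energy are too large to be dropped, so they are computed and shown to cancel. This takes pointwise estimates for the reduced densities of individual eigenfunctions, three particle number cutoffs, and large deviation bounds to remove the cutoffs again.

The proof given here uses none of these tools, and no Bogoliubov transformation. It rests on three observations.
\begin{enumerate}
\item The modes with $|p|\le N^{1/9}$ can be treated classically, and all others can be left in the ideal Gibbs state. The uncorrelated state is then a mixture of coherent states $|\phi\rangle$, and the Bogoliubov correction comes from a finite-dimensional Gaussian integral.
\item If this mixture is multiplied by the Jastrow factor $J$ and normalized as a whole, the same weight $\|J|\phi\rangle\|^2$ appears in the denominator and in the bound for the interaction energy. Their cancellation becomes a bound for a covariance.
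\item The kinetic energy of the high modes, which is by far the largest term, cancels exactly against a term in the entropy. It never has to be estimated.
\end{enumerate}
Apart from elementary facts on coherent states and Gaussian variables, we only quote the variational characterization of the scattering length.

\subsection{Notation}

Let $\Lambda=\mathbb R^3/\mathbb Z^3$, $\Lambda^*=2\pi\mathbb Z^3$ and $\Lambda_+^*=\Lambda^*\setminus\{0\}$. We identify a function $\phi=\sum_p\phi_pe^{\mathrm ip\cdot x}$ on $\Lambda$ with its Fourier coefficients, and $\|\phi\|_j$ is its $L^j$ norm. On $\mathbb C$ we use $\mathrm dz=\pi^{-1}\mathrm dx\,\mathrm dy$, and on $\mathbb C^n$ the product of these measures. The constants in $C$, $\lesssim$, $\sim$ and $O(\cdot)$ depend only on the potential $V$ and on the interval $I$ in Theorem~\ref{thm:main}. Throughout, $N$ is sufficiently large.

\subsection{The grand canonical free energy}

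Let $V:\mathbb R^3\to[0,\infty]$ be measurable, radial and compactly supported, with scattering length $\mathfrak a$. The potential $V_N=N^2V(N\,\cdot)$ has scattering length $\mathfrak a_N=\mathfrak a/N$. On the bosonic Fock space over $L^2(\Lambda)$ we consider the number operator $\mathcal N$ and the Hamiltonian
\[
\mathcal H_N=\bigoplus_{n\ge0}\Big(-\sum_{i=1}^n\Delta_i+\sum_{1\le i<j\le n}V_N(x_i-x_j)\Big),
\]
understood as a quadratic form, with $\infty\cdot0=0$. The free energy at temperature $T=1/\beta$ is
\begin{equation}\label{eq:variational}
F(\beta,N)=\min\big\{\tr[\mathcal H_N\Gamma]-TS(\Gamma)\ :\ \Gamma\ge0,\ \tr\Gamma=1,\ \tr[\mathcal N\Gamma]=N\big\},
\end{equation}
where $S(\Gamma)=-\tr[\Gamma\log\Gamma]$.

\subsection{The ideal gas and the effective theory of the condensate}

The chemical potential $\mu_0=\mu_0(\beta,N)<0$ of the ideal gas, its condensate occupation $N_0$ and its critical inverse temperature $\beta_{\mathrm c}$ are given by
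\[
N=\sum_{p\in\Lambda^*}\frac1{e^{\beta(|p|^2-\mu_0)}-1},\qquad
N_0=\frac1{e^{-\beta\mu_0}-1},\qquad
\beta_{\mathrm c}=\frac1{4\pi}\Big(\frac N{\zeta(3/2)}\Big)^{-2/3}.
\]
In particular, $|\mu_0|=T\log(1+1/N_0)\le T/N_0$. The free energy of the ideal gas is the sum of
\[
F_0^{\BEC}=T\log(1-e^{\beta\mu_0})+\mu_0N_0
\quad\text{and}\quad
F_0^+=T\sum_{p\in\Lambda_+^*}\log\big(1-e^{-\beta(|p|^2-\mu_0)}\big)+\mu_0(N-N_0).
\]

To describe the interacting condensate, set $b=4\pi\mathfrak a_N$ and
\[
\Phi(\mu)=-T\log\int_{\mathbb C}e^{-\beta(b|z|^4-\mu|z|^2)}\de z,\qquad
g_\mu(s)=e^{-\beta(bs^2-\mu s-\Phi(\mu))}.
\]
Here $\mu\in\mathbb R$, with the restriction $\mu<0$ if $b=0$. The substitution $s=|z|^2$ shows that $g_\mu$ is a probability density on $[0,\infty)$. For each $m>0$ there is a unique $\mu=\mu(m)$ for which it has mean $m$, see Lemma~\ref{lem:condensate}. The free energy of the interacting condensate is
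\[
F^{\BEC}=\Phi(\mu(N_0))+\mu(N_0)N_0 .
\]

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $V:\mathbb R^3\to[0,\infty]$ be measurable, radial and compactly supported, and let $I\subset(0,\infty)$ be a compact interval. There is a constant $C$ such that, for all large $N$ and all $\beta=\kappa\beta_{\mathrm c}$ with $\kappa\in I$,
\begin{equation}\label{eq:main}
\begin{split}
F(\beta,N)\le{}&F_0^++8\pi\mathfrak a_NN^2+\min\big\{F^{\BEC}-8\pi\mathfrak a_NN_0^2,\ F_0^{\BEC}\big\}\\
&-\frac1{2\beta}\sum_{p\in\Lambda_+^*}\Big[\frac{16\pi\mathfrak a_NN_0}{|p|^2}-\log\Big(1+\frac{16\pi\mathfrak a_NN_0}{|p|^2}\Big)\Big]+CN^{5/9}.
\end{split}
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem~1.1 of \cite{CD} is \eqref{eq:main} for fixed $\kappa\in(0,\infty)$, with the larger remainder $O(N^{11/18})$.
\item The density $g_\mu$, and the coupling of the excitations to the phase of the condensate, are taken from \cite{BDS}. As in \cite{CD}, we integrate by parts to obtain \eqref{eq:parts} and tune a chemical potential to fix the particle number. Our entropy bound is a form of the Berezin--Lieb inequality \cite{Ber,Lieb}, close to \cite[Proposition~4.1]{CD}.
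\item The representation of thermal states as Gaussian mixtures of coherent states goes back to Glauber and Sudarshan \cite{Gla,Sud}. Coherent states for a growing number of low modes appear in \cite{Sei,LNR}. Deuchert, Napi\'orkowski and Ruba \cite{DNR} approximate the mean-field Gibbs state by a mixture of the same type as our $\Gamma_0$. Our field $v$ is a truncated analogue of their Bogoliubov field.
\item It is pointed out in \cite[Section~1]{BBCOS} that the energy of a single coherent state with a Jastrow factor can be bounded without expanding its norm. A thermal state with a Jastrow factor and one overall normalization is used in \cite{HJ}. What we add is the combination of these ideas with the covariance bound \eqref{eq:covariance} and with the exact cancellation between Propositions~\ref{prop:energy} and~\ref{prop:entropy}.
\end{enumerate}
\end{remark}

\subsection{Outline of the article}

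Section~\ref{sec:trial} introduces the trial state and its basic properties. Sections~\ref{sec:energy} and~\ref{sec:entropy} reduce its free energy to the expectation of a classical functional, which is evaluated in Section~\ref{sec:proof}. Three short appendices treat the scattering solution, the density $g_\mu$ and the particle number.

\section{The trial state}\label{sec:trial}

\subsection{Coherent states}

Let $a_p^*,a_p$ be the creation and annihilation operators of the plane waves. The coherent state of $\phi\in L^2(\Lambda)$ is
\[
|\phi\rangle=e^{-\|\phi\|_2^2/2}\bigoplus_{n\ge0}\frac{\phi^{\otimes n}}{\sqrt{n!}} .
\]
It is the tensor product of the one-mode coherent states $|\phi_p\rangle$. We need three of its properties. First, for a single mode and $n>0$, integration in polar coordinates gives
\begin{equation}\label{eq:onemode}
\int_{\mathbb C}|z\rangle\langle z|\de z=1,\qquad
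\int_{\mathbb C}\frac{e^{-|z|^2/n}}n\,|z\rangle\langle z|\de z=\frac1{1+n}\Big(\frac n{1+n}\Big)^{a^*a}.
\end{equation}
Second, the occupation numbers in $|\phi\rangle$ are independent Poisson variables with means $|\phi_p|^2$. For smooth $\phi$ and real, polynomially bounded $c_p$, we therefore have
\begin{equation}\label{eq:poisson}
\sum_pc_pa_p^*a_p|\phi\rangle=\Big(\sum_pc_p|\phi_p|^2\Big)|\phi\rangle+\Theta,\qquad
\Theta\perp|\phi\rangle,\qquad\|\Theta\|^2=\sum_pc_p^2|\phi_p|^2 .
\end{equation}
Third, let $U\ge0$ be a function on $\Lambda^j$ and let $G=\bigoplus_nG_n\ge0$ be a multiplication operator on Fock space. Let $\mathcal U$ act on the $n$-particle sector as multiplication by $\sum U(x_{i_1},\dots,x_{i_j})G_{n-j}$. The sum runs over ordered $j$-tuples of distinct indices, and $G_{n-j}$ is evaluated at the remaining variables. Its $n!/(n-j)!$ terms all have the same expectation, and hence
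\begin{equation}\label{eq:factorization}
\langle\phi|\mathcal U|\phi\rangle=\langle\phi|G|\phi\rangle\int_{\Lambda^j}U(x_1,\dots,x_j)\prod_{i=1}^j|\phi(x_i)|^2\de x_i .
\end{equation}

\subsection{Definition of the trial state}

We fix
\[
\varepsilon=N^{-1/9},\qquad P=N^{1/9},\qquad\ell=N^{-5/9},\qquad B=4bN_0=16\pi\mathfrak a_NN_0 .
\]
Then $B\lesssim N_0/N\le1$ and $N\ell^2=\varepsilon$. Since $T\sim N^{2/3}$, each of $\varepsilon T$, $T/P$, $P^5$ and $1/\ell$ is of order $N^{5/9}$.

The trial state depends on a parameter $t\in[-\tau,\tau]$, where $\tau=\frac12\max\{N_0,T\}$. It will be used to adjust the particle number, and all estimates are uniform in $t$. We choose a set $L$ of low modes and a chemical potential $\nu<0$ as follows.
\begin{itemize}
\item \emph{Normal regime}, $N_0\le T$: let $L=\emptyset$ and $\nu=\mu_0(\beta,N+t)$.
\item \emph{Condensed regime}, $N_0>T$: let $L=\{p\in\Lambda^*:|p|\le P\}$ and $\nu=\mu_0(\beta,N)$, so that $|\nu|\le1$.
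\end{itemize}
In both regimes we write
\[
L_+=L\setminus\{0\},\qquad h_p=|p|^2-\nu,\qquad n_p=\frac1{e^{\beta h_p}-1},\qquad K(\phi)=\sum_ph_p|\phi_p|^2 .
\]

Next we introduce independent random variables $\theta,w,s,v$. The phase $\theta$ is uniform on $[0,2\pi)$. The field $w=\sum_{p\notin L}w_pe^{\mathrm ip\cdot x}$ has independent coefficients with densities $n_p^{-1}e^{-|w_p|^2/n_p}$, and is almost surely smooth. In the normal regime, $s=0$ and $v=0$. In the condensed regime, $s\ge0$ has density $g_{\widetilde\mu}$ with $\widetilde\mu=\mu(N_0+t)$, and $v=\sum_{p\in L_+}v_pe^{\mathrm ip\cdot x}$ has the Gaussian density
\begin{equation}\label{eq:rhoplus}
\varrho_+(v)=e^{-\beta(K(v)+B\|\re v\|_2^2)}\prod_{p\in L_+}\beta\sqrt{h_p(h_p+B)} .
\end{equation}
To check the normalization, replace each pair $e^{\pm\mathrm ip\cdot x}$ by $\sqrt2\cos(p\cdot x)$ and $\sqrt2\sin(p\cdot x)$. Let $X_p+\mathrm iY_p$, $p\in L_+$, be the coefficients of $v$ in this real orthonormal basis. The exponent in \eqref{eq:rhoplus} becomes $-\beta\sum_p[(h_p+B)X_p^2+h_pY_p^2]$. Thus $\varrho_+$ has integral one, and the $X_p,Y_p$ are independent centered Gaussians with
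\begin{equation}\label{eq:XY}
\E X_p^2=\frac T{2(h_p+B)},\qquad\E Y_p^2=\frac T{2h_p}.
\end{equation}
Our random field and the uncorrelated state are
\[
\phi=e^{\mathrm i\theta}(\sqrt s+v+w),\qquad\Gamma_0=\E\,|\phi\rangle\langle\phi| .
\]

Let $f$ be the scattering solution of $V_N$ truncated at radius $\ell$, and set $\xi=|\nabla f|^2+\frac12V_Nf^2$. By Appendix~\ref{app:scattering}, $f\in H^1(\Lambda)$ is even, $0\le f\le1$, and
\begin{equation}\label{eq:f}
\|\xi\|_1\le b+\frac C{N^2\ell},\qquad\|1-f^2\|_1\lesssim\frac{\ell^2}N,\qquad\|\nabla f\|_1^2\lesssim\frac{\ell^3}N .
\end{equation}
The Jastrow operator $J$ multiplies the $n$-particle sector by $J_n=\prod_{i<j}f(x_i-x_j)$, with $J_0=J_1=1$. The trial state is
\begin{equation}\label{eq:trial}
\Gamma=\frac{J\Gamma_0J}Z,\qquad\text{where}\quad Z=\E Z_\phi,\quad Z_\phi=\langle\phi|J^2|\phi\rangle\in(0,1].
\end{equation}
It comes with a reweighted expectation and a reweighted condensate occupation,
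\[
\E_*X=\frac{\E[Z_\phi X]}Z,\qquad m=\E_*s .
\]
We also write $M=\E\|v+w\|_2^2$. The following lemma is proved in Appendix~\ref{app:number} by the intermediate value theorem.

\begin{lemma}\label{lem:number}
There is $t\in[-\tau,\tau]$ with $\tr[\mathcal N\Gamma]=N$. For this $t$ we have $m+M=N+O(N^{5/9})$.
\end{lemma}

\subsection{Properties of the trial state}

\subsubsection{The random field}

The field $\psi=v+w$ is centered and Gaussian, with
\[
\E[\psi(x)\overline{\psi(y)}]=\sum_p\gamma_pe^{\mathrm ip\cdot(x-y)},\qquad
\E[\psi(x)\psi(y)]=-\sum_pd_pe^{\mathrm ip\cdot(x-y)} .
\]
For $p\notin L$ we have $\gamma_p=n_p$ and $d_p=0$. In the condensed regime, $\gamma_0=d_0=0$, and \eqref{eq:XY} gives
\begin{equation}\label{eq:dp}
d_p=\frac T2\Big(\frac1{h_p}-\frac1{h_p+B}\Big),\qquad\gamma_p=\frac T{h_p}-d_p\qquad(p\in L_+).
\end{equation}
Note that $M=\sum_p\gamma_p$, and set $D=\sum_pd_p$. In the normal regime, $M=N+t$ and $D=0$. In the condensed regime, the bounds $0\le T/h_p-n_p\le1$ and $d_p\le TB|p|^{-4}$ imply
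\begin{equation}\label{eq:MD}
M=N-N_0-D+O(P^3),\qquad0\le D\lesssim N^{-1/3}N_0 .
\end{equation}

\begin{lemma}\label{lem:field}
We have $\E\|\phi\|_{2j}^{2j}\lesssim N^j$ for $j=1,\dots,4$. Moreover, with
\[
Q(s)=s^2+4sM+2M^2-2sD+D^2,
\]
each of the random variables
\begin{equation}\label{eq:three}
\|\phi\|_2^2-s-M,\qquad\|\re v\|_2^2-\sum_{p\in L_+}\frac T{2(h_p+B)},\qquad b\big(\|\phi\|_4^4-Q(s)\big)
\end{equation}
has mean zero and variance $O(T^2)$.
\end{lemma}

\begin{proof}
The variable $\psi(x)$ is Gaussian with $\E|\psi(x)|^2=M\lesssim N$, and $\E s^j\lesssim N^j$ by Lemma~\ref{lem:condensate}(a). This gives the moment bounds.

For $p\ne0$ we have $0\le d_p\le\gamma_p\le T/|p|^2$. In the normal regime, $\gamma_0\le N_0+|t|\le2T$, because every $n_p$ increases with $t$ and $\sum_pn_p=N+t$. In both regimes, therefore,
\begin{equation}\label{eq:l2}
\sum_p(\gamma_p^2+d_p^2)\lesssim T^2,\qquad s\gamma_0=sd_0=0 .
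\end{equation}
In particular, $\|\phi\|_2^2=s+\|\psi\|_2^2$. By Wick's theorem, $\|\psi\|_2^2$ has variance $\sum_p(\gamma_p^2+d_p^2)$, which settles the first variable in \eqref{eq:three}. The second equals $\sum_p(X_p^2-\E X_p^2)$, whose variance is $2\sum_p(\E X_p^2)^2\lesssim T^2$.

For the third we condition on $s$. Wick's theorem gives $\E[|\sqrt s+\psi(x)|^4\mid s]=Q(s)$. It also expresses the conditional covariance of $|\sqrt s+\psi(x)|^4$ and $|\sqrt s+\psi(y)|^4$ as a sum of a fixed number of products. Each product consists of $j\ge1$ contractions between $x$ and $y$, and of $4-j$ factors taken from $s$, $M$ and $-D$. We integrate over $x$ and $y$.

If $j=1$, the three remaining fields at $x$ cannot all be paired with each other, and the same holds at $y$. The product then contains a factor $s$, so its integral is a multiple of $s\gamma_0$ or $sd_0$ and vanishes. If $j\ge2$, we bound all but two of the contractions by $M$. By Cauchy--Schwarz, Parseval and \eqref{eq:l2}, the integral is then $O((s+M)^2T^2)$. Averaging over $s$ and using $b\lesssim1/N$ finishes the proof.
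\end{proof}

\subsubsection{The reweighted expectation}

\begin{lemma}\label{lem:reweight}
We have $1-Z\lesssim\varepsilon$, and every square integrable random variable $X$ satisfies
\begin{equation}\label{eq:covariance}
|\E_*X-\E X|\lesssim\varepsilon\sqrt{\Var X}.
\end{equation}
In particular, $\E_*X=O(N^{5/9})$ if $X$ is one of the variables in \eqref{eq:three}.
\end{lemma}

\begin{proof}
Since $0\le f\le1$, we have $1-J_n^2\le\sum_{i<j}(1-f^2)(x_i-x_j)$. We apply \eqref{eq:factorization} with $G=1$ and use $2|\phi(x)|^2|\phi(y)|^2\le|\phi(x)|^4+|\phi(y)|^4$ to get
\[
0\le1-Z_\phi\le\|1-f^2\|_1\|\phi\|_4^4 .
\]
As $\|\phi\|_4\le\|\phi\|_8$, Lemma~\ref{lem:field} and \eqref{eq:f} give $\E(1-Z_\phi)^2\lesssim(N\ell^2)^2=\varepsilon^2$. Hence $1-Z\lesssim\varepsilon$. The bound \eqref{eq:covariance} follows by applying Cauchy--Schwarz to
\[
\E_*X-\E X=Z^{-1}\,\E\big[(Z_\phi-1)(X-\E X)\big].\qedhere
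\]
\end{proof}

\subsubsection{Occupation numbers for the high modes}

For the kinetic energy and the entropy we use a second decomposition of $\Gamma_0$. The low-momentum part $u=e^{\mathrm i\theta}(\sqrt s+v)$ of $\phi$ takes values in $\mathbb C^L$. In the condensed regime it determines $s$ and $v$ almost surely, and its density is
\begin{equation}\label{eq:rho}
\varrho(u)=g_{\widetilde\mu}(s)\,\varrho_+(v),
\end{equation}
because $\mathrm du_0=\mathrm ds\,\mathrm d\theta/2\pi$. In the normal regime, $\mathbb C^L$ is a single point of mass one, $u=0$ and $\varrho=1$.

Let $e_k$, with $k=(k_p)_{p\notin L}$, be the occupation number basis for the modes outside $L$. Their ideal Gibbs state is $\sum_k\lambda_k|e_k\rangle\langle e_k|$, where
\[
\lambda_k=e^{-\beta(E_k-\Omega_{\high})},\qquad E_k=\sum_{p\notin L}h_pk_p,\qquad\Omega_{\high}=T\sum_{p\notin L}\log(1-e^{-\beta h_p}).
\]
By \eqref{eq:onemode}, applied mode by mode to the matrix elements in this basis, this state equals $\E|w\rangle\langle w|$. Conditionally on $u$, the field $e^{\mathrm i\theta}w$ has the same law as $w$. Hence
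\begin{equation}\label{eq:conditional}
\E\big[\,|\phi\rangle\langle\phi|\ \big|\ u\,\big]=|u\rangle\langle u|\otimes\sum_k\lambda_k|e_k\rangle\langle e_k| .
\end{equation}
We abbreviate $\omega=(u,k)$, $\int\mathrm d\omega=\sum_k\int\mathrm du$, $\Psi_\omega=|u\rangle\otimes e_k$ and $q(\omega)=\varrho(u)\lambda_k$. From \eqref{eq:conditional} and \eqref{eq:onemode} we obtain
\begin{equation}\label{eq:second}
\Gamma_0=\int q\,|\Psi_\omega\rangle\langle\Psi_\omega|\de\omega,\qquad\int|\Psi_\omega\rangle\langle\Psi_\omega|\de\omega=1,
\end{equation}
and, for integrable functions $X$ of $u$ alone,
\begin{equation}\label{eq:Estar}
\E_*X(u)=\frac1Z\int q\,\|J\Psi_\omega\|^2X(u)\de\omega .
\end{equation}
Finally, we define
\[
E_{\high}=\frac1Z\int q\,\|J\Psi_\omega\|^2E_k\de\omega .
\]
This number is finite because $\sum_k\lambda_kE_k<\infty$. We need no other information about it.

\section{Estimate for the energy}\label{sec:energy}

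\begin{proposition}\label{prop:energy}
The state \eqref{eq:trial} satisfies
\[
\tr[(\mathcal H_N-\nu\mathcal N)\Gamma]\le E_{\high}+\E_*\big[K(u)+b\|\phi\|_4^4\big]+CN^{5/9}.
\]
\end{proposition}

Let $\mathcal K=\sum_ph_pa_p^*a_p$, and let $\mathcal W\ge0$ multiply the $n$-particle sector by
\[
W_n=\sum_i|\nabla_iJ_n|^2+\sum_{i<j}V_N(x_i-x_j)J_n^2 .
\]
A smooth function $\Psi$ on $\Lambda^n$ satisfies $|\nabla(J_n\Psi)|^2=|\nabla J_n|^2|\Psi|^2+\re\big(\nabla(J_n^2\overline\Psi)\cdot\nabla\Psi\big)$. We apply this to the components of $\Psi_\omega$, integrate the last term by parts, and average with \eqref{eq:second}. The result is
\begin{equation}\label{eq:parts}
\tr[(\mathcal H_N-\nu\mathcal N)\Gamma]=\frac1Z\int q\,\re\langle J^2\Psi_\omega,\mathcal K\Psi_\omega\rangle\de\omega+\frac1Z\tr[\mathcal W\Gamma_0].
\end{equation}
We treat the two terms in turn.

\subsection{The kinetic term}

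The vector $e_k$ is an eigenvector of the high-momentum part of $\mathcal K$. Together with \eqref{eq:poisson}, this gives
\[
\mathcal K\Psi_\omega=(E_k+K(u))\Psi_\omega+\Theta_\omega,\qquad\Theta_\omega\perp\Psi_\omega,\qquad\|\Theta_\omega\|^2=\sum_{p\in L}h_p^2|u_p|^2 .
\]
By \eqref{eq:Estar}, the multiple of $\Psi_\omega$ contributes exactly $E_{\high}+\E_*K(u)$ to \eqref{eq:parts}. In the normal regime, $\Theta_\omega=0$. In the condensed regime, $|\mu_0|\le T/N_0\le1$ and $\gamma_p\le T/h_p$, so that
\[
\int q\,\|\Theta_\omega\|^2\de\omega=\mu_0^2(N_0+t)+\sum_{p\in L_+}h_p^2\gamma_p\lesssim TP^5 .
\]
By orthogonality, $\langle J^2\Psi_\omega,\Theta_\omega\rangle=\langle(J^2-1)\Psi_\omega,\Theta_\omega\rangle$. Using Cauchy--Schwarz, $(1-J^2)^2\le1-J^2$ and Lemma~\ref{lem:reweight}, we find
\[
\frac1Z\int q\,|\langle J^2\Psi_\omega,\Theta_\omega\rangle|\de\omega\lesssim(1-Z)^{1/2}(TP^5)^{1/2}\lesssim(\varepsilon T\cdot P^5)^{1/2}\lesssim N^{5/9}.
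\]

\subsection{The interaction term}

We expand $|\nabla_iJ_n|^2$ by the product rule and use $f\le1$. In the two-body terms we keep all factors that involve neither $x_i$ nor $x_j$:
\[
W_n\le\sum_{i\ne j}\xi(x_i-x_j)\,J_{n-2}^2\big((x_l)_{l\ne i,j}\big)+\sum_{i,j,l\text{ distinct}}|\nabla f(x_i-x_j)|\,|\nabla f(x_i-x_l)| .
\]
We apply \eqref{eq:factorization} with $G=J^2$ to the first sum and with $G=1$ to the second. The inequality of arithmetic and geometric means, applied to $\prod_i|\phi(x_i)|^2$, then yields
\[
\langle\phi|\mathcal W|\phi\rangle\le Z_\phi\,\|\xi\|_1\|\phi\|_4^4+\|\nabla f\|_1^2\|\phi\|_6^6 .
\]
Since $\mathcal W\ge0$, we have $\tr[\mathcal W\Gamma_0]=\E\langle\phi|\mathcal W|\phi\rangle$. With \eqref{eq:f} and the moment bounds of Lemma~\ref{lem:field}, we conclude that
\[
\frac1Z\tr[\mathcal W\Gamma_0]\le b\,\E_*\|\phi\|_4^4+C(\ell^{-1}+N^2\ell^3).
\]
As $\ell^{-1}=N^{5/9}$ and $N^2\ell^3=N^{1/3}$, this proves Proposition~\ref{prop:energy}.\qed

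\section{Estimate for the entropy}\label{sec:entropy}

\begin{proposition}\label{prop:entropy}
The state \eqref{eq:trial} satisfies
\[
TS(\Gamma)\ge E_{\high}-\Omega_{\high}-T\,\E_*\log\varrho(u)-CN^{5/9}.
\]
\end{proposition}

\begin{proof}
Let $(\Xi_j)$ be an orthonormal eigenbasis of $\Gamma$, and consider the measures $\mathrm d\sigma_j=|\langle\Xi_j,J\Psi_\omega\rangle|^2\de\omega$. By \eqref{eq:second}, the $j$-th eigenvalue of $\Gamma$ is $\int(q/Z)\de\sigma_j$, and $\sigma_j$ has total mass $\|J\Xi_j\|^2\le1$. The function $\eta(x)=-x\log x$ is concave and $\eta(0)=0$. Jensen's inequality, with the missing mass placed at $0$, therefore gives
\[
S(\Gamma)=\sum_j\eta\Big(\int\frac qZ\de\sigma_j\Big)\ge\sum_j\int\eta\Big(\frac qZ\Big)\de\sigma_j=-\frac1Z\int q\,\|J\Psi_\omega\|^2\log\frac qZ\de\omega .
\]
The sum and the integral may be exchanged because $\int q|\log q|\de\omega<\infty$. We now insert
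\[
-T\log(q/Z)=E_k-\Omega_{\high}-T\log\varrho(u)+T\log Z
\]
and use \eqref{eq:Estar}. By Lemma~\ref{lem:reweight}, $T\log Z\ge-C\varepsilon T$, and the claim follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We choose $t$ as in Lemma~\ref{lem:number}, so that $\Gamma$ is admissible in \eqref{eq:variational}. When Propositions~\ref{prop:energy} and~\ref{prop:entropy} are combined, $E_{\high}$ cancels. By Lemma~\ref{lem:reweight} we may also replace $\|\phi\|_4^4$ by $Q(s)$. Thus
\begin{equation}\label{eq:classical}
F(\beta,N)\le\Omega_{\high}+\nu N+\E_*\big[K(u)+T\log\varrho(u)+bQ(s)\big]+CN^{5/9}.
\end{equation}
Let $\chi(x)=x-\log(1+x)$, so that the sum in \eqref{eq:main} is $\sum_{p\ne0}\chi(B/|p|^2)$. For $x\ge0$ we have $0\le\chi(x)\le x^2/2$ and $0\le\chi'(x)\le x$. Recall also that $8\pi\mathfrak a_N=2b$.

\paragraph{The normal regime.}
Here $u=0$, $\varrho=1$ and $s=m=D=0$. By Lemma~\ref{lem:number}, the expectation in \eqref{eq:classical} equals $2bM^2=2bN^2+O(N^{5/9})$. The function $\nu\mapsto\Omega_{\high}+\nu N$ is concave, and its derivative vanishes at $\mu_0$. Hence
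\[
F(\beta,N)\le F_0^++F_0^{\BEC}+2bN^2+CN^{5/9}.
\]
By Lemma~\ref{lem:condensate}(c), the minimum in \eqref{eq:main} is at least $F_0^{\BEC}-2bN_0^2$. Since $N_0\le T$, we have $bN_0^2\lesssim N^{1/3}$ and $T\sum_{p\ne0}\chi(B/|p|^2)\lesssim TB^2\lesssim1$. This proves \eqref{eq:main}.

\paragraph{The condensed regime.}
Now $\nu=\mu_0$ and $K(u)=-\mu_0s+K(v)$. When we insert \eqref{eq:rho} and \eqref{eq:rhoplus}, the terms $K(v)$ and $bs^2$ cancel:
\begin{equation}\label{eq:affine}
\begin{split}
K(u)+T\log\varrho(u)+bQ(s)={}&\Phi(\widetilde\mu)+(\widetilde\mu-\mu_0)s+b\,(4sM+2M^2-2sD+D^2)\\
&+\frac T2\sum_{p\in L_+}\log\big(\beta^2h_p(h_p+B)\big)-B\|\re v\|_2^2 .
\end{split}
\end{equation}
The first line on the right is affine in $s$, so $\E_*$ replaces $s$ by $m$. By Lemma~\ref{lem:number} and \eqref{eq:MD},
\begin{equation}\label{eq:mM}
m=N_0+D+O(N^{5/9}),\qquad M=N-N_0-D+O(N^{5/9}).
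\end{equation}
Since $N_0>T$ and $D\lesssim N^{-1/3}N_0$, this implies $|m/N_0-1|\lesssim\varepsilon$. Lemma~\ref{lem:condensate}(b) and $|\mu_0|\le T/N_0$ now give
\[
\Phi(\widetilde\mu)+(\widetilde\mu-\mu_0)m\le F^{\BEC}-\mu_0N_0+b\,(m^2-N_0^2)+C\varepsilon T .
\]
We collect the terms proportional to $b$ and insert \eqref{eq:mM}:
\[
b\,(m^2-N_0^2+4mM+2M^2-2mD+D^2)=2b(N^2-N_0^2)-BD-2bD^2+O(N^{5/9}).
\]
The first line of \eqref{eq:affine} therefore contributes at most
\[
F^{\BEC}-\mu_0N_0+2b(N^2-N_0^2)-BD+CN^{5/9}.
\]

We combine the term $-BD=-B\sum_pd_p$ with the second line of \eqref{eq:affine}. By Lemma~\ref{lem:reweight} and \eqref{eq:dp}, their joint contribution is, up to $O(N^{5/9})$,
\[
\sum_{p\in L_+}\Big[\frac T2\log\big(\beta^2h_p(h_p+B)\big)-\frac{TB}{2(h_p+B)}-Bd_p\Big]
=T\sum_{p\in L_+}\log(\beta h_p)-\frac T2\sum_{p\in L_+}\chi\Big(\frac B{h_p}\Big).
\]
The inequality $x\le e^x-1$ gives $T\log(\beta h_p)\le T\log(1-e^{-\beta h_p})+h_p$, and hence
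\[
\Omega_{\high}+T\sum_{p\in L_+}\log(\beta h_p)+\mu_0(N-N_0)\le F_0^++CP^5 .
\]
The bounds on $\chi$ and $\chi'$, together with $B\lesssim1$ and $B|\mu_0|\lesssim T/N$, show that
\[
T\sum_{p\ne0}\chi\Big(\frac B{|p|^2}\Big)-T\sum_{p\in L_+}\chi\Big(\frac B{h_p}\Big)
\le TB^2\Big(\sum_{|p|>P}\frac1{|p|^4}+\sum_{p\ne0}\frac{|\mu_0|}{|p|^6}\Big)\lesssim\frac TP+\frac{T^2}N\lesssim N^{5/9}.
\]
Inserting these estimates into \eqref{eq:classical}, we arrive at
\[
F(\beta,N)\le F_0^++2bN^2+\big(F^{\BEC}-2bN_0^2\big)-\frac T2\sum_{p\ne0}\chi\Big(\frac B{|p|^2}\Big)+CN^{5/9}.
\]
By Lemma~\ref{lem:condensate}(c), $F^{\BEC}-2bN_0^2$ exceeds the minimum in \eqref{eq:main} by at most $T/N_0\le1$. This completes the proof.\qed

\appendix

\section{The scattering solution}\label{app:scattering}

Suppose that $V$ vanishes outside the ball of radius $R$, and let $N$ be so large that $2R/N\le\ell<1/2$. We use the following characterization of the scattering length \cite[Appendix~C]{LSSY}. Among $H^1$ functions on the ball $\{|x|<\ell\}$ that equal $1$ on its boundary, the functional $\int(|\nabla f|^2+\frac12V_N|f|^2)$ has a unique minimizer $f$. It is radial with $0\le f\le1$. Moreover, $0\le\mathfrak a_N\le R/N$,
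\[
f(x)=\frac{1-\mathfrak a_N/|x|}{1-\mathfrak a_N/\ell}\quad\text{for }\frac RN<|x|\le\ell,
\qquad\text{and the minimum equals}\quad\frac{4\pi\mathfrak a_N}{1-\mathfrak a_N/\ell}.
\]
We extend $f$ by $1$ to $\Lambda$. The value of the minimum gives the first bound in \eqref{eq:f}. The second follows from $1-f^2\le2(1-f)\le2R/(N|x|)$ for $|x|\le\ell$. The third is the Cauchy--Schwarz inequality $\|\nabla f\|_1^2\le\frac{4\pi}3\ell^3\|\xi\|_1$.

\section{The effective theory of the condensate}\label{app:condensate}

In this appendix, $m$ denotes an arbitrary positive number.

\begin{lemma}\label{lem:condensate}
\begin{enumerate}
\item[(a)] There is a unique $\mu(m)$ such that $g_{\mu(m)}$ has mean $m$. It is smooth and increasing in $m$, and
\[
0\le2bm-\mu(m)\le\frac Tm,\qquad\int_0^\infty s^jg_{\mu(m)}(s)\de s\le j!\,m^j\quad(j\in\mathbb N).
\]
\item[(b)] For every $\mu$ in the domain of $\Phi$,
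\[
\Phi(\mu)+\mu m\le F^{\BEC}+b(m^2-N_0^2)+T|\log(m/N_0)| .
\]
\item[(c)] We have $F_0^{\BEC}\le F^{\BEC}\le F_0^{\BEC}+2bN_0^2+T/N_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $\mu$ and let $r_j=\int s^jg_\mu\big/\int s^{j-1}g_\mu$, so that $r_1$ is the mean. By Cauchy--Schwarz, $r_j$ increases with $j$. Integrating $(2bs-\mu)g_\mu=-Tg_\mu'$ against $1$ and against $s^j$ gives
\[
2br_1-\mu=Tg_\mu(0),\qquad2br_{j+1}-\mu=\frac{jT}{r_j}\quad(j\ge1).
\]
The left sides form a nondecreasing sequence. Hence
\[
0\le2br_1-\mu\le\frac T{r_1}\le\frac{jT}{r_j},
\]
which yields both estimates, since the $j$-th moment is $r_1\cdots r_j$. The mean $r_1$ is smooth in $\mu$, and its derivative is $\beta$ times the variance of $g_\mu$, which is positive. Its range is $(0,\infty)$. For $b>0$ this follows from the last display as $\mu\to\pm\infty$, and for $b=0$ from $r_1=-T/\mu$.

(b) The function $\Phi$ is concave with $\Phi'=-r_1$. Thus $A(m)=\max_\mu[\Phi(\mu)+\mu m]$ is attained at $\mu(m)$. In particular, $A(N_0)=F^{\BEC}$ and $A'(m)=\mu(m)$. By (a), the derivative of $A(m)-bm^2$ has modulus at most $T/m$. We integrate this bound between $N_0$ and $m$.

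(c) Let $A_0=-T(1+\log N_0)$. Choosing $\mu=-T/N_0$ in the maximum that defines $A(N_0)$, and using $b\ge0$, we get $F^{\BEC}\ge A_0$. Jensen's inequality for the probability density $N_0^{-1}e^{-s/N_0}$ gives $\Phi(\mu)\le2bN_0^2-\mu N_0+A_0$, and so $F^{\BEC}\le A_0+2bN_0^2$. Finally,
\[
F_0^{\BEC}=-T\log N_0-T(1+N_0)\log(1+1/N_0)
\]
lies between $A_0-T/N_0$ and $A_0$, because $(1+N_0)^{-1}\le\log(1+1/N_0)\le N_0^{-1}$.
\end{proof}

\section{The expected number of particles}\label{app:number}

\begin{proof}[Proof of Lemma~\ref{lem:number}]
The operators $J$ and $\mathcal N$ commute. By \eqref{eq:poisson} with $c_p=1$, the number $\langle\phi|J^2\mathcal N|\phi\rangle$ differs from $Z_\phi\|\phi\|_2^2$ by at most $\|\phi\|_2$. Lemmas~\ref{lem:field} and~\ref{lem:reweight} therefore give, for all $t\in[-\tau,\tau]$,
\begin{equation}\label{eq:number}
\tr[\mathcal N\Gamma]=\E_*\|\phi\|_2^2+O(N^{1/2})=m+M+O(N^{5/9}).
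\end{equation}
In the normal regime, $m+M=N+t$. In the condensed regime, $\Var s\lesssim N_0^2$ by Lemma~\ref{lem:condensate}(a), so \eqref{eq:covariance} gives $m=N_0+t+O(\varepsilon N_0)$. In addition, $M=N-N_0+O(\varepsilon N_0)$ by \eqref{eq:MD}. In both regimes we find
\[
\tr[\mathcal N\Gamma]-N=t+O(\varepsilon\tau).
\]
For large $N$, this is negative at $t=-\tau$ and positive at $t=\tau$.

It remains to check continuity in $t$ at fixed $N$. In \eqref{eq:second} only the weight $q$ depends on $t$. Apart from a continuous normalization constant, it does so through the factor $e^{\beta\nu\sum_pk_p}$ in the normal regime and $e^{\beta\widetilde\mu s}$ in the condensed regime. Both factors are continuous and increasing in $t$, so $q$ is bounded by a constant multiple of its value at $t=\tau$. By dominated convergence, $Z$ and $Z\tr[\mathcal N\Gamma]$ are continuous. Hence $\tr[\mathcal N\Gamma]=N$ for some $t$, and \eqref{eq:number} gives the second claim.
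\end{proof}

\end{document}
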